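# A short proof of the standard basis theorem for Specht modules of type C

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ariki, Park and Speyer defined Specht modules for quiver Hecke algebras of type $C_\infty$ and proved, by a long calculation, that they have bases indexed by standard tableaux. We give a short proof, valid at every level and over every commutative ring. We give the permutation module generic eigenvalues, observe that its non-standard weight spaces form a submodule, and count dimensions. With two changes, the argument also proves the basis theorem that they conjectured in affine type $C$.

## 1. Introduction

The main theorem of Ariki, Park and Speyer [APS, Theorem 3.19 and Corollary 3.21(1)] gives a standard basis and a graded character formula for Specht modules of type $C_\infty$. Spanning follows from classical Garnir straightening. The difficulty is linear independence.

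**Previous work.** The proof in [APS, §4] shows directly that the Garnir relations are compatible with one another. It classifies the overlaps of two Garnir belts and resolves the three-row overlap through a long computation with braid relations and their error terms.

The cyclotomic quiver Hecke algebras of type $C$ are now known to be graded cellular, by work of Mathas and Tubbenhauer [MT] and of Evseev and Mathas [EM]. The cell modules of [EM] have standard bases. This offers a second route: check the Garnir relations in a cell module, as Kleshchev, Mathas and Ram did in type $A$ [KMR]. That route rests on the construction of seminormal representations and on the cellular basis theorem. A paper of Mathas confirming the affine Garnir relations conjectured in [APS] is announced in [FH]; I have not seen it.

**What is new.** The proof in §§3–4 needs no comparison of two Garnir relations, no seminormal matrices, and no cellularity or categorification theorem. The only result about quiver Hecke algebras that it quotes is their monomial basis theorem. The defining relations are checked only on modules of rank one. The key step is Proposition 4, which follows from the quadratic relation.

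Section 5 is not needed for the main theorem. It extends the proof to affine type and establishes the basis and character statements of [APS, Conjecture 5.3].

**Credit.** Separating tableaux by deforming eigenvalues is the idea behind the content systems of [EM], and conditions (Z1) and (Z2) below are modelled on theirs. See also Webster's unfurling [W]. Our deformed rank one modules are affinizations in the spirit of [KP], whose existence is noted in [APS, Remark 3.3]. The degree count in §4 is a variant of the one in [BKW].

## 2. Definitions and statement

### Tableaux

Let $I=\mathbb Z_{\ge0}$. Fix $\kappa\in\mathbb Z^l$ and an $l$-multipartition $\lambda$ of $n$. The node $B=(a,b,j)$ lies in row $a$ and column $b$ of component $j$. Its *content* is $\kappa_j+b-a$, and its *residue* is $\operatorname{res}B=|\kappa_j+b-a|$. Two nodes lie on the same *diagonal* if they have the same component and the same content.

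Number the nodes of $\lambda$ by $1,\dots,n$ along successive rows, first in $\lambda^{(1)}$, then in $\lambda^{(2)}$, and so on. We identify each node with its number. A tableau is then a permutation $T\in\mathfrak S_n$, with entry $T(B)$ in node $B$. The initial tableau $T^\lambda$ is the identity, and $s_rT$ is $T$ with the entries $r$ and $r+1$ exchanged. Put
$$
\operatorname{res}T=(\operatorname{res}T^{-1}(1),\dots,\operatorname{res}T^{-1}(n)),\qquad
\operatorname{Inv}T=\{(B,C): B<C,\ T(B)>T(C)\}.
$$
The length of $T$ is $\ell(T)=|\operatorname{Inv}T|$. A tableau is *row-strict* if its entries increase along rows, and *standard* if they also increase down columns.

A node $A=(a,b,j)$ is a *Garnir node* if $(a+1,b,j)\in\lambda$. Its *belt* consists of an upper part $\{(a,b',j)\in\lambda: b'\ge b\}$ and a lower part $\{(a+1,b',j)\in\lambda:b'\le b\}$. The belt is an interval in $\{1,\dots,n\}$. The *Garnir tableau* $G^A$ fixes every node outside the belt. It fills the belt in increasing order, first along the lower part and then along the upper part. Thus $G^A$ is row-strict but not standard, and
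$$
\operatorname{Inv}G^A=(\text{upper part})\times(\text{lower part}).\tag{1}
$$

Let $d_0=2$ and $d_i=1$ for $i>0$. A node is *below* $B$ if it lies in a later component, or in a later row of the same component. For a removable node $B$ of a multipartition $\mu$, with $\operatorname{res}B=i$, set
$$
d_B(\mu)=d_i\bigl(\#\{\text{addable $i$-nodes of $\mu$ below }B\}-\#\{\text{removable $i$-nodes of $\mu$ below }B\}\bigr).
$$
The degree of a standard tableau $S$ is $\deg S=\sum_{B\in\lambda} d_B(\mu_B)$, where $\mu_B$ is the shape formed by the entries $\le S(B)$.

### The algebra

Set $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$, with
$$
Q_{01}=u+v^2,\qquad Q_{i,i+1}=u+v\quad(i\ge1),\qquad Q_{ij}=1\quad(|i-j|>1).
$$
For a commutative ring $K$, the quiver Hecke algebra $R_K$ has generators $e(\nu)$, $x_1,\dots,x_n$ and $\psi_1,\dots,\psi_{n-1}$, where $\nu$ runs over the rearrangements of $\operatorname{res}T^\lambda$. The $e(\nu)$ are orthogonal idempotents with sum $1$. The $x_r$ commute with each other and with the $e(\nu)$. The other relations are
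$$
\psi_re(\nu)=e(s_r\nu)\psi_r,\quad \psi_r\psi_k=\psi_k\psi_r\ \ (|r-k|>1),\quad \psi_rx_k=x_k\psi_r\ \ (k\ne r,r+1),\tag{R1}
$$
$$
(x_{r+1}\psi_r-\psi_rx_r)e(\nu)=(\psi_rx_{r+1}-x_r\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}e(\nu),\tag{R2}
$$
$$
\psi_r^2e(\nu)=Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})e(\nu),\tag{R3}
$$
$$
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}\frac{Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\nu).\tag{R4}
$$
The grading is given by $\deg e(\nu)=0$, $\deg x_re(\nu)=2d_{\nu_r}$ and $\deg\psi_re(\nu)=-(\alpha_{\nu_r},\alpha_{\nu_{r+1}})$. Here the symmetric form has $(\alpha_i,\alpha_i)=2d_i$, $(\alpha_0,\alpha_1)=-2$, $(\alpha_i,\alpha_{i+1})=-1$ for $i\ge1$, and $(\alpha_i,\alpha_j)=0$ for $|i-j|>1$.

Choose any reduced expression $w=s_{r_1}\cdots s_{r_k}$ for each $w\in\mathfrak S_n$, and put $\psi_w=\psi_{r_1}\cdots\psi_{r_k}$. We quote one result.

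**Monomial basis theorem** ([KL]; [R, Theorem 3.7]). *The elements $\psi_wx_1^{a_1}\cdots x_n^{a_n}e(\nu)$, with $w\in\mathfrak S_n$ and $a_r\ge0$, form a $K$-basis of $R_K$. This holds for any polynomials with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$.*

### The theorem

The *permutation module* is the $R_K$-module generated by a vector $m$ subject to
$$
e(\operatorname{res}T^\lambda)m=m,\qquad x_Bm=0\quad(B\in\lambda),\qquad \psi_rm=0\quad(\text{nodes }r,r+1\text{ in one row}).\tag{2}
$$
The *Specht module* $\mathcal S^\lambda_K$ is its quotient by the relations $\psi_{G^A}m=0$, one for each Garnir node $A$. The image $\overline m$ of $m$ is placed in degree $\deg T^\lambda$.

**Theorem 1.** *For every commutative ring $K$, the vectors $\psi_S\overline m$, with $S$ standard, form a $K$-basis of $\mathcal S^\lambda_K$. The vector $\psi_S\overline m$ lies in $e(\operatorname{res}S)\mathcal S_K^\lambda$ and has degree $\deg S$. Hence*
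$$
\operatorname{ch}_q\mathcal S^\lambda_K=\sum_{S\text{ standard}}q^{\deg S}\operatorname{res}S .
$$

These are the modules of [APS]. At level one and over a field, their module is the quotient of the permutation module by the submodule generated by certain vectors $g_A$. By construction, $g_A$ is $\psi_{G^A}m$ plus terms indexed by other row-strict tableaux that move only the belt and have residue sequence $\operatorname{res}G^A$. There are no such tableaux in type $C_\infty$, by Lemma 5 below.

At higher level, [APS] take the convolution product of the level one modules. This has our presentation because induction is right exact. Over an integral domain $K$, they take the image of $\mathcal S^\lambda_K\to\mathcal S^\lambda_{\operatorname{Frac}K}$, and Theorem 1 shows that this map is injective.

## 3. Proof of the basis statement

### Step 1. Deform the permutation module

Let $P=\mathbb Z[t_1,\dots,t_l]$, with fraction field $F$. For a node $B$ of content $k$ in component $j$, put
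$$
z(B)=\begin{cases}\operatorname{sgn}(k)(-1)^k\,t_j&\text{if }k\neq0,\\ -t_j^2&\text{if }k=0.\end{cases}\tag{3}
$$
Along a row these values read $\dots,-t_j,\ t_j,\ -t_j^2,\ -t_j,\ t_j,\dots$. Two properties are immediate.

- **(Z1)** Two nodes have the same pair $(\operatorname{res}B,z(B))$ if and only if they lie on the same diagonal.
- **(Z2)** If $B$ and $C$ lie in one component and their contents differ by $1$, then $\operatorname{res}B\ne\operatorname{res}C$ and $Q_{\operatorname{res}B,\operatorname{res}C}(z(B),z(C))=0$.

Consider a sequence of nodes in one component with consecutive contents, such as a row. It defines a module, free of rank one over $P$, for the quiver Hecke algebra on its residues. The idempotent of its residue sequence acts as $1$, the $x$'s act by the values of $z$, and all other generators act as $0$. Indeed, (R1) is trivial, and (R2) and (R3) follow from (Z2). In (R4) with $\nu_r=\nu_{r+2}$, the numerator acts as zero by (Z2), while the denominator acts as a nonzero scalar by (Z1).

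Let $M$ be the $R_P$-module induced from the tensor product of these modules over the rows of $\lambda$. It has presentation (2), with $x_Bm=0$ replaced by $x_Bm=z(B)m$. The row-strict tableaux are the minimal left coset representatives for the row subgroup of $\mathfrak S_n$. By the monomial basis theorem, $M$ therefore has the $P$-basis
$$
m_T=\psi_Tm\in e(\operatorname{res}T)M\qquad(T\text{ row-strict}).
$$
Put $V=F\otimes_PM\supseteq M$. A vector of $V$ has *leading term* $m_T$ if it equals $m_T$ plus a combination of vectors $m_U$ with $\ell(U)<\ell(T)$. We need the usual triangularity properties.

**Lemma 2.** *Let $T$ be row-strict.*

*(a) If $v$ has leading term $m_T$, and $wT$ is row-strict with $\ell(wT)=\ell(w)+\ell(T)$, then $\psi_wv$ has leading term $m_{wT}$.*

*(b) The vector $x_rm_T-z(T^{-1}(r))m_T$ is a combination of vectors $m_U$ with $\ell(U)<\ell(T)$ and $\operatorname{res}U=\operatorname{res}T$. If $T$ fixes every node outside an interval, so do these $U$.*

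*Proof.* Apply to $m$ a monomial in the generators with $k$ letters $\psi$, and work modulo monomials with fewer letters $\psi$. We may move the $x$'s and idempotents to the right, permuting their indices, until they act on $m$ by scalars. We may also apply braid moves and set $\psi_r^2=0$. The remaining word $\psi_{r_1}\cdots\psi_{r_k}m$ becomes $m_U$ if $s_{r_1}\cdots s_{r_k}$ is a reduced expression of a row-strict $U$. Otherwise it becomes $0$, since braid moves produce either a square or a last letter that kills $m$.

By induction on $k$, the discarded terms are combinations of vectors $m_U$ with $\ell(U)<k$. No step introduces a $\psi_r$ that was absent from the original monomial. Both statements follow, since $x_r$ also commutes with $e(\operatorname{res}T)$. ∎

### Step 2. The non-standard weight spaces form a submodule

A *weight* is a sequence $\gamma=((\nu_1,a_1),\dots,(\nu_n,a_n))$ in $I\times F$. Let $V_\gamma$ be the subspace of $e(\nu)V$ on which every $x_r-a_r$ acts nilpotently. The weight $\gamma(T)$ of a tableau lists the pairs $(\operatorname{res}B,z(B))$ for $B=T^{-1}(1),\dots,T^{-1}(n)$. By (Z1), it records exactly the diagonal of each entry.

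By Lemma 2(b), the commuting operators $x_r$ and $e(\nu)$ are triangular on the basis $m_T$. Hence
$$
V=\bigoplus_\gamma V_\gamma,\qquad \dim V_\gamma=\#\{T\text{ row-strict}:\gamma(T)=\gamma\}.\tag{4}
$$
The component $v_T$ of $m_T$ in $V_{\gamma(T)}$ has leading term $m_T$. Indeed, the span of the $m_U$ with $\ell(U)<\ell(T)$ is stable under these operators, and modulo this span $m_T$ has weight $\gamma(T)$.

We also have
$$
\psi_rV_\gamma\subseteq V_{s_r\gamma}\ \text{ if }\nu_r\ne\nu_{r+1},\qquad \psi_rV_\gamma\subseteq V_\gamma+V_{s_r\gamma}\ \text{ if }\nu_r=\nu_{r+1}.\tag{5}
$$
The first inclusion is immediate from (R1) and (R2). For the second, $\psi_r$ preserves $e(\nu)V$ and commutes with $x_r+x_{r+1}$, with $x_rx_{r+1}$, and with the other $x_k$.

**Lemma 3.** *Let $S$ be standard and $T$ row-strict. If $\gamma(T)=\gamma(S)$, then $T=S$. If these weights agree outside positions $r$ and $r+1$, then $T=S$ or $T=s_rS$.*

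*Proof.* Suppose that $S$ and $T$ agree on the positions of the entries less than $k$. These entries fill a multipartition $\mu$, because $S$ is standard. In both tableaux, $k$ occupies a node of the form $(a,\mu^{(j)}_a+1,j)$. Such nodes lie on distinct diagonals, since $\mu_a^{(j)}-a$ strictly decreases with $a$. So if the weights agree in position $k$, then $S^{-1}(k)=T^{-1}(k)$.

The same argument works downwards from $n$. If the tableaux agree on the positions of the entries greater than $k$, the other entries fill a multipartition $\mu$. In both tableaux $k$ then occupies a node $(a,\mu_a^{(j)},j)$, and these nodes also lie on distinct diagonals.

Upward induction proves the first claim. Induction from both ends proves the second. ∎

Call a weight *standard* if it is the weight of a standard $\lambda$-tableau, and put
$$
N=\bigoplus_{\gamma\text{ not standard}}V_\gamma .
$$
By Lemma 3, a row-strict tableau has standard weight only if it is standard. Thus (4) gives
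$$
\dim_FN=\#\{T\text{ row-strict and not standard}\}.\tag{6}
$$

**Proposition 4.** *$N$ is an $R_F$-submodule of $V$.*

*Proof.* Only stability under $\psi_r$ needs proof. Let $\gamma$ be non-standard, with $V_\gamma\ne0$. By (5), we may assume that $s_r\gamma=\gamma(S)$ for a standard $S$. We show that then $\psi_rV_\gamma=0$.

By Lemma 3, the only row-strict tableau of weight $\gamma$ is $T=s_rS$. So $V_\gamma$ is a line. The space $V_{\gamma(S)}$ is also a line, so $v_S$ is a simultaneous eigenvector of the $x$'s.

Since $s_rS$ is row-strict but not standard, $r+1$ lies directly under $r$ in $S$. Therefore $\ell(T)=\ell(S)+1$, and (Z2) applies to the nodes $B=S^{-1}(r)$ and $C=S^{-1}(r+1)$. The vector $\psi_rv_S$ lies in $V_\gamma$ by (5), and has leading term $m_T$ by Lemma 2(a). Hence it spans $V_\gamma$. Finally, by (R3) and (Z2),
$$
\psi_r(\psi_rv_S)=Q_{\operatorname{res}B,\operatorname{res}C}(z(B),z(C))\,v_S=0 .\qquad∎
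$$

### Step 3. The Garnir vectors lie in $N$

**Lemma 5.** *If $U$ is row-strict, fixes every node outside the belt of $A$, and has $\operatorname{res}U=\operatorname{res}G^A$, then $U=G^A$.*

*Proof.* Listed in the order of their entries in $G^A$, the nodes of the belt have consecutive contents $k_0,k_0+1,\dots,k_1$. Listed in the order of their entries in $U$, their contents form a rearrangement $(c_{k_0},\dots,c_{k_1})$ with $c_k=\pm k$. We must show that $c_k=k$ for all $k$.

If not, then $c_{-k}=k$ and $c_k=-k$ for some $k>0$. So the nodes of contents $k,0,-k$ have increasing entries in $U$, in that order. Two of these three nodes lie in the same row, because the belt has only two rows. Contents increase along rows, so this contradicts row-strictness. ∎

By Lemmas 2(b) and 5, $m_{G^A}$ is a simultaneous eigenvector of weight $\gamma(G^A)$. This weight is non-standard, so $m_{G^A}\in N$. Proposition 4 now gives
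$$
\mathcal G:=\sum_AR_P\,m_{G^A}\subseteq N.\tag{7}
$$

### Step 4. Count

Let $T$ be row-strict and not standard. Choose a Garnir node $A$ whose entry exceeds the entry directly under it. Then every entry in the upper part of the belt exceeds every entry in the lower part, so $\operatorname{Inv}G^A\subseteq\operatorname{Inv}T$ by (1).

Write $T=wG^A$. The length of $w$ counts the pairs of nodes ordered differently by $T$ and $G^A$, so $\ell(T)=\ell(w)+\ell(G^A)$. By Lemma 2(a), the vector
$$
h_T=\psi_wm_{G^A}\in\mathcal G
$$
has leading term $m_T$. By unitriangularity, the $h_T$ and the $m_S$ with $S$ standard together form a $P$-basis of $M$.

By (6) and (7), the $h_T$ are $\dim_FN$ independent vectors in $N$, so they span $N$ over $F$. An element of $\mathcal G\subseteq N$, expanded in our basis of $M$, therefore involves no $m_S$. Thus
$$
\mathcal G=\bigoplus_TP\,h_T,
$$
and $M/\mathcal G$ is free over $P$ on the images of the $m_S$ with $S$ standard.

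Now change rings along $P\to K$, $t_j\mapsto0$. The presentation of $M/\mathcal G$ becomes that of $\mathcal S_K^\lambda$. So $\mathcal S_K^\lambda\cong K\otimes_P(M/\mathcal G)$ is free on the vectors $\psi_S\overline m$. This proves the basis statement.

## 4. Degrees

Fix a standard tableau $S$ and a node $B=(a,b,j)$ of residue $i$. Put $\chi(k)=d_i$ if content $k$ gives residue $i$, and $\chi(k)=0$ otherwise. The values of the bilinear form show that, for any node $C$ of content $k$,
$$
\chi(k-1)-2\chi(k)+\chi(k+1)=-(\alpha_i,\alpha_{\operatorname{res}C}).\tag{8}
$$

Delete from $\mu_B$ all nodes below $B$. There is now no removable node below $B$, and the addable nodes below $B$ are $(a+1,1,j)$ and the nodes $(1,1,j')$ with $j'>j$. So $d_B$ takes a value $\varepsilon_B$ that is independent of $S$.

Restore the deleted nodes one at a time, in increasing order. Adding $C$ changes it from addable to removable. On each of the two neighbouring diagonals, it either creates one addable node or destroys one removable node. All the affected nodes are below $B$, because $B$ is the last node in its row and remains removable. So $d_B$ changes by the quantity (8).

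The restored nodes are exactly those $C$ with $(B,C)\in\operatorname{Inv}S$. Summing over $B$ gives
$$
\deg S=\sum_B\varepsilon_B-\sum_{(B,C)\in\operatorname{Inv}S}(\alpha_{\operatorname{res}B},\alpha_{\operatorname{res}C}).
$$
Taking $S=T^\lambda$ shows that $\sum_B\varepsilon_B=\deg T^\lambda=\deg\overline m$. The remaining term is the degree of $\psi_Se(\operatorname{res}T^\lambda)$, since a reduced expression has one crossing for each inversion. Hence $\deg\psi_S\overline m=\deg S$. By (R1), this vector lies in $e(\operatorname{res}S)\mathcal S^\lambda_K$. **This completes the proof of Theorem 1.** ∎

**Remark (the cyclotomic relation).** Step 4 shows that $\mathcal G=M\cap N$. So $M/\mathcal G$ embeds in $V/N$, which is a direct sum of lines with standard weights. The entry $1$ of a standard tableau lies in some node $(1,1,j)$. Hence
$$
\prod_{j:\,|\kappa_j|=\nu_1}\bigl(x_1-z(1,1,j)\bigr)e(\nu)
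$$
kills $M/\mathcal G$. Setting all $t_j=0$ shows that $\mathcal S_K^\lambda$ is a module for the cyclotomic quotient of weight $\sum_j\Lambda_{|\kappa_j|}$.

**Remark (other parameters).** We have used the same polynomials $Q_{ij}$ as [APS, §4]. Any other admissible choice $Q'_{ij}$ in type $C_\infty$ has the same monomials, with unit coefficients. Rescale $x_re(\nu)$ by a unit $c_{\nu_r}$ and $\psi_re(\nu)$ by a unit $b_{\nu_r\nu_{r+1}}$, where $b_{ii}=c_i^{-1}$. This replaces $Q'_{ij}(u,v)$ by $b_{ij}b_{ji}Q'_{ij}(u/c_i,v/c_j)$. Choosing the $c_i$ successively along the Dynkin diagram, and then the $b_{ij}$, gives our polynomials. Each $\psi_Tm$ changes by a unit, so Theorem 1 holds for every choice.

## 5. The affine case

In type $C_p^{(1)}$, with $p\ge2$, we have $I=\{0,\dots,p\}$. A content $k=2pa+k'$ with $-p<k'\le p$ gives residue $|k'|$. The other data are as before, except that
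$$
d_p=2,\qquad(\alpha_{p-1},\alpha_p)=-2,\qquad Q_{p-1,p}(u,v)=u^2+v.
$$
In the definition of the Specht module, $\psi_{G^A}m$ is replaced by a homogeneous vector $g_A$ defined by duality [APS, §§3.1–3.2]. We recall its construction in the proof.

**Theorem 6.** *Theorem 1 holds for the Specht modules of [APS] in type $C^{(1)}_p$, with these polynomials.*

Conjecture 5.3 of [APS] also proposes an explicit formula for $g_A$. We neither use nor prove that formula.

*Proof.* We change the eigenvalues and replace Step 3.

*Eigenvalues.* Adjoin a variable $h$ to $P$, and over $P$ use
$$
Q_{p-1,p}(u,v)=u^2-(-1)^phu+v .
$$
For a node $B$ of content $2pa+k'$ in component $j$, put $y=t_j+ah$. If $k'\ne p$, define $z(B)$ by (3), with $(k',y)$ in place of $(k,t_j)$. If $k'=p$, put $z(B)=-y(y+h)$. In the latter case, the values on the two neighbouring diagonals are $(-1)^{p-1}y$ and $(-1)^p(y+h)$, which are the roots of $Q_{p-1,p}(u,z(B))$. This gives (Z2). The pair $(\operatorname{res}B,z(B))$ determines $j$, $a$ and $k'$, which gives (Z1). Steps 1 and 2 therefore apply unchanged.

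*Garnir vectors.* We carry out the construction of [APS] over $P$. It uses a case of the duality [LV, Theorem 2.2], which we verify over this ring.

Let $X$ and $Y$ be the rank one modules of the lower and upper parts of the belt. Write $b$ and $b'$ for the generators of the induced modules $X\circ Y$ and $Y\circ X$. These modules have bases $\psi_wb$ and $\psi_ub'$ indexed by shuffles, and Lemma 2 and its proof apply to them. Make $(X\circ Y)^*=\operatorname{Hom}_P(X\circ Y,P)$ a module using the anti-involution $*$ that fixes the generators. Let $\xi_w$ be its dual basis, and let $w_0$ be the longest shuffle for $X\circ Y$.

By Lemma 2(b), $\xi_{w_0}$ is an eigenvector with the same weight as $b'$. If positions $r,r+1$ belong to one factor of $Y\circ X$, then $\psi_r\xi_{w_0}=0$. Otherwise, by (Z2) and (5), it would have a weight listing two adjacent nodes of one row in the wrong order. No shuffle has that weight, because the nodes of the belt lie on distinct diagonals. Thus $b'\mapsto\xi_{w_0}$ defines a homomorphism
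$$
\theta:Y\circ X\longrightarrow(X\circ Y)^* .
$$

The map $u\mapsto uw_0$ is a bijection between the two sets of shuffles, and $\ell(u)+\ell(uw_0)=\ell(w_0)$. The rewriting in the proof of Lemma 2 gives
$$
\theta(\psi_ub')(\psi_wb)=\xi_{w_0}(\psi_u^*\psi_wb)=\delta_{w,uw_0}\qquad\text{whenever }\ell(w)\le\ell(uw_0).
$$
So $\theta$ is unitriangular, and hence invertible over $P$. Moreover,
$$
\theta^{-1}(\xi_1)=\sum_uc_u\psi_ub',\qquad c_u\in P,\quad c_{w_0^{-1}}=1.
$$
The functional $\xi_1$ is the natural homomorphism from $X\circ Y$ onto the rank one module of the whole belt, read in order of increasing content. So $\xi_1$, and hence $\theta^{-1}(\xi_1)$, is an eigenvector with the same weight as $b$.

Regard each $u$ as a permutation of the belt, so that $w_0^{-1}$ becomes $G^A$, and put
$$
g_A=\sum_uc_u\psi_um\in M .
$$
At $h=t_1=\dots=t_l=0$, this is the definition of $g_A$ in [APS]. On the belt, $m$ satisfies the defining relations of $b'$, and the $x$'s outside the belt commute with these $\psi_u$. Hence $g_A$ is an eigenvector of weight $\gamma(G^A)$ with leading term $m_{G^A}$. In particular, $g_A\in N$.

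*Conclusion.* Step 4 now applies with $g_A$ in place of $m_{G^A}$, specialising $h$ and all $t_j$ to zero. Identity (8) also holds for the affine residues and bilinear form, so §4 applies unchanged. ∎
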